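\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newcommand{\restatedname}{}
\newtheorem*{restatedinner}{\restatedname}
\newenvironment{restated}[2]{\renewcommand{\restatedname}{#1 \ref{#2}}\begin{restatedinner}}{\end{restatedinner}}

\theoremstyle{definition}
\newtheorem{defn}{Definition}

\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}

\title{Sums of two powerful numbers and a $k$th power}
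\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that for every $k$, each sufficiently large integer $n$ is the sum of a square, a powerful number and a $k$th power. In fact $n=x^2+p^3y^2+z^k$ is soluble for almost all primes $p\equiv 3 \pmod 4$ whose size is a suitable fixed power of $\log n$. This extends Heath-Brown's theorem on sums of three powerful numbers, and solves the ternary Waring problem for full numbers for all but three of the triples of exponents with reciprocal sum greater than $1$.
\end{abstract}

\maketitle

\section{Introduction}

Erd\H{o}s and Ivi\'c conjectured that every large integer is a sum of at most three powerful numbers, and Heath-Brown \cite{HB} published a proof in 1988. Here a positive integer is called \emph{$r$-full} if each of its prime factors divides it at least $r$ times, and \emph{powerful} if it is $2$-full. Two summands are not enough. Baker and Br\"udern \cite{BB} showed that the sums of two powerful numbers have density zero, and by work of Blomer \cite{Blomer} and of Blomer and Granville \cite{BG} there are $N(\log N)^{2^{-1/3}-1+o(1)}$ of them up to $N$.

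The number of $r$-full integers up to $N$ has order $N^{1/r}$. One therefore expects every large integer to be the sum of an $a$-full, a $b$-full and a $c$-full number whenever
\[
\frac1a+\frac1b+\frac1c>1.
\]
For $2\le a\le b\le c$, the triples in question are $(2,2,r)$ with $r\ge 2$, together with $(2,3,3)$, $(2,3,4)$ and $(2,3,5)$. Heath-Brown's theorem concerns $(2,2,2)$, where the theory of ternary quadratic forms is available. As far as we know, no other triple has been treated. The circle method handles sums of full numbers when there are many summands (see Browning and Yamagishi \cite{BY}), but it does not reach problems with reciprocal sum below $2$. Friedlander and Wooley \cite{FW} describe the few problems of Waring's type that had been solved in this range.

Most of the work related to the triple $(2,2,k)$ is about the equation $n=x^2+y^2+z^k$. Following Davenport and Heilbronn \cite{DH}, Br\"udern \cite{Brudern} showed that it is soluble for all but $O(N^{1-1/k+\epsilon})$ of the integers $n\le N$ that satisfy the necessary congruence conditions. In general the exceptions cannot be removed. There are infinitely many when $k=9$, by Jagy and Kaplansky \cite{JK}, and when $4\mid k$, by Dietmann and Elsholtz \cite{DE}.

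We show that only finitely many exceptions remain once one of the squares is allowed to be a powerful number. Throughout, $\cP(D)$ denotes the set of primes $p\equiv 3\pmod 4$ with $D<p\le 2D$.

\begin{restated}{Theorem}{powers}
For every $k\ge 2$ there are constants $A$ and $C$ with the following property. As $n\to\infty$, the equation
\[
n=x^2+p^3y^2+z^k
\]
has a solution in positive integers $x,y,z$ for a proportion $1-o(1)$ of the primes $p\in\cP((\log n)^A)$. For large $n$, at least $n^{1/k}\exp(-C(\log\log n)^2)$ different values of $z$ occur in these solutions.
\end{restated}

\begin{restated}{Corollary}{full}
For every $r$, each integer exceeding an effectively computable constant depending only on $r$ is the sum of a positive square, a powerful number and an $r$-full number.
\end{restated}

The $k$th power can be replaced by a polynomial. We can also prove the analogue of Schinzel's Hypothesis H in which sums of two powerful numbers take the place of primes.

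\begin{restated}{Theorem}{general}
Let $f\in\Z[z]$ have degree $k\ge 2$, and suppose that there is no prime modulo which $f$ is a constant function. Then the conclusions of Theorem \ref{powers} hold for the equation $n=x^2+p^3y^2+f(z)$.
\end{restated}

\begin{restated}{Theorem}{schinzel}
Let $f_1,\dots,f_s\in\Z[z]$ be distinct nonconstant irreducible polynomials with positive leading coefficients, whose product has no fixed prime divisor. There is a constant $C$ such that, for large $Z$, at least $Z\exp(-C(\log\log Z)^2)$ positive integers $z\le Z$ have the following property: for some prime $p\le(\log Z)^C$, every $f_i(z)$ is of the form $x^2+p^3y^2$ with $x,y>0$.
\end{restated}

The proofs of Corollary \ref{full}, of Theorem \ref{schinzel}, and of Theorem \ref{powers} for odd $k$ use only classical results. In the remaining cases we need small primes modulo which $n$ is a value of the polynomial, and we obtain these from two recent preprints. For even $k$ we use the zero-free half-plane for Dirichlet $L$-functions in \cite{OpenAI}, and for Theorem \ref{general} we use the one for Dedekind zeta functions in \cite{CT}.

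Here is an outline of the argument for odd $k$. We spend part of the freedom in $z$ on a congruence, so that
\[
n-z^k=Q^2m
\]
for a modulus $Q$ chosen in advance, and leave the rest to a quadratic form. This step goes back to Linnik's seven cubes theorem \cite{Linnik-cubes}, and versions with prime power moduli appear in Wooley \cite{Wooley} and Brady \cite{Brady}. In those papers the remaining form is ternary. Ours is binary, and any single binary form represents a set of density zero. We make up for this by choosing the form $x^2+p^3y^2$ after $m$ is known.

Two things can prevent $x^2+p^3y^2$ from representing $Q^2m$. The first is a prime factor of $m$ that is inert in $\Q(\sqrt{-p})$. A sieve in $z$ gives many $m$ with at most $r$ prime factors, where $r$ depends only on $k$, and we expect all of these to split for a proportion at least $2^{-r}$ of the primes $p$. Linnik's large sieve argument for the least quadratic nonresidue \cite{Linnik-nonresidue} shows that this is so unless $m$ has a prime factor in a very sparse set, which we can avoid. The second obstruction is the class group: $Q^2m$ might be represented only by other forms of the same discriminant. We remove it through the choice of $Q$.

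One might hope to keep $p$ bounded. But for any finite list of imaginary quadratic fields there is a modulus $M$ such that all primes congruent to $-1$ modulo $M$ are inert in every field on the list. To use a bounded $p$ we would have to keep such primes out of $n-z^k$, including those much larger than $z$, and we do not know how to do that. In particular our results do not decide whether every large integer is a sum of two squares and a cube. The triples $(2,3,3)$, $(2,3,4)$ and $(2,3,5)$ also remain open.

Since $p$ is chosen last, a single $Q$ has to deal with almost all of the class groups at once. The following terms let us state this precisely.

\begin{defn}\label{defcover}
An integer $m>1$ is \emph{$p$-split} if it is odd and $\leg{-p}{\ell}=1$ for every prime $\ell\mid m$. A positive integer $Q$ \emph{covers} $p$ if, for every $p$-split integer $m$ coprime to $Q$, there are positive integers $x,y$ with $Q^2m=x^2+p^3y^2$.
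\end{defn}

\begin{restated}{Theorem}{cover}
Let $D$ be large, let $Y=D^{25}$, and let $\cL$ be any set of at least $Y/(\log Y)^2$ primes in $(2D,Y]$. Then some product of $\lceil 40\log D\rceil$ elements of $\cL$, with repetitions allowed, covers all but $O((\log D)^5)$ of the primes in $\cP(D)$.
\end{restated}

The principle that an integer with many split prime factors is usually represented by every form in its genus goes back to Bernays \cite{Bernays}. Quantitative versions of it, for discriminants as large as a power of a logarithm, underlie the counts in \cite{Blomer,BG}. Our proof of Theorem \ref{cover} combines random subset products in the manner of Erd\H{o}s and R\'enyi \cite{ER} with a large sieve inequality of the kind proved by Duke and Kowalski \cite{DK}. The related question of how large a discriminant is needed before some binary form represents a given integer is studied by Soundararajan and Vargas \cite{SV}.

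\section{Lemmata from sieve theory}

The letters $p$ and $\ell$ always denote primes. A \emph{fixed prime divisor} of a polynomial is a prime dividing all of its values at the integers.

\begin{lem}\label{hensel}
Let $F\in\Z[z]$ have no fixed prime divisor, and let $M$ be a positive integer. Suppose that for each $\ell\mid M$ we are given a simple root $z_\ell$ of $F$ modulo $\ell$. Then there is a residue class modulo $M$, congruent to $z_\ell$ modulo each $\ell\mid M$, such that for every $z_0$ in this class the polynomial
\[
g(t)=F(z_0+Mt)/M
\]
has integer coefficients and no fixed prime divisor.
\end{lem}
\begin{proof}
Hensel's lemma and the Chinese remainder theorem give a class on which $M\mid F(z_0)$, and then $g\in\Z[t]$. If $\ell\mid M$, then $g(t)\equiv g(0)+F'(z_0)t\pmod \ell$ with $\ell\nmid F'(z_0)$. If $\ell\nmid M$, then $z_0+Mt$ runs through all classes modulo $\ell$. In both cases some value of $g$ is prime to $\ell$.
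\end{proof}

\begin{lem}\label{sieve}
For every $k\ge1$ there is an $\eta\in(0,1)$ such that the following holds when $T$ is large in terms of $k$. If $g\in\Z[t]$ has degree at most $k$ and no fixed prime divisor, then there are $\gg_k T/(\log T)^k$ integers $1\le t\le T$ for which $g(t)$ has no prime factor less than $T^\eta$.
\end{lem}
\begin{proof}
Let $\rho(d)$ count the roots of $g$ modulo $d$. Then $\rho$ is multiplicative, $\rho(\ell)\le\min(k,\ell-1)$, and the number of $t\le T$ with $d\mid g(t)$ differs from $T\rho(d)/d$ by at most $\rho(d)$. So the fundamental lemma of the sieve \cite[Theorem 2.5]{HR} applies with constants depending only on $k$. If $\eta$ is small enough, it shows that the number of $t$ in question is at least
\[
\frac T2\prod_{\ell<T^\eta}\left(1-\frac{\rho(\ell)}{\ell}\right)\gg_k\frac{T}{(\log T)^k}.\qedhere
\]
\end{proof}

The next lemma is a variant of the argument in \cite{Linnik-nonresidue}.

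\begin{lem}\label{linnik}
Fix $A\ge1$, let $X$ be large, and put $D=(\log X)^A$. There is a set $\cE$ of at most $X^{5/A}$ primes such that
\begin{equation}\label{unbiased}
\Bigg|\sum_{p\in\cP(D)}\leg{-p}{d}\Bigg|\le\frac{|\cP(D)|}{\log D}
\end{equation}
for every odd squarefree $d$ with $1<d\le X^2$ that has no prime factor in $\cE$.
\end{lem}
\begin{proof}
Write $P=|\cP(D)|$, so that $P\ge D/(3\log D)$ for large $X$. Let $B$ be the number of odd squarefree $d\in(1,X^2]$ for which \eqref{unbiased} fails. Put $j=\lceil 4\log X/\log D\rceil$, and let $c_m$ be the number of ways of writing $m$ as an ordered product of $j$ elements of $\cP(D)$. Then $c_m\le j!$ and $\sum_m c_m=P^j$, and $c_m=0$ for $m>(2D)^j$.

For odd squarefree $d>1$ the Jacobi symbol $\leg{\cdot}{d}$ is a primitive character modulo $d$. Hence the multiplicative large sieve inequality \cite[Theorem 7.13]{IK} gives
\[
B\left(\frac{P}{\log D}\right)^{2j}\le\sum_{d\le X^2}\ \sum_{\substack{\chi \bmod d\\ \chi\text{ primitive}}}\Big|\sum_m c_m\chi(m)\Big|^2\le\big(X^4+(2D)^j\big)\,j!\,P^j.
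\]
Since $X^4\le D^j$ and $j!\le j^j$, we get $B\le 2\big(6j(\log D)^3\big)^j$. Now
\[
j=\left(\frac4A+o(1)\right)\frac{\log X}{\log\log X},\qquad \log\big(6j(\log D)^3\big)=(1+o(1))\log\log X,
\]
so $B\le X^{4/A+o(1)}\le X^{5/A}$. To form $\cE$, take one prime factor of each of these $B$ integers.
\end{proof}

Combining the last two lemmata, we find $p$-split values of any polynomial without a fixed prime divisor, even one with very large coefficients.

\begin{lem}\label{split}
For every $k\ge1$ there is a constant $A=A(k)\ge10$ with the following property. Let $X$ be large, let $D=(\log X)^A$, and let $X^{1/(2k)}\le T\le X$. Suppose that $g\in\Z[t]$ has degree at most $k$, has no fixed prime divisor, and satisfies $1<g(t)\le X$ for $1\le t\le T$. Call an integer $1\le t\le T$ \emph{good for} $p$ if $g(t)$ is $p$-split and all of its prime factors exceed $D^{25}$. Then, uniformly in $g$ and $T$,
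\begin{itemize}
\item[\rm a)] there are $\gg_k T/(\log X)^k$ values of $t$, each of which is good for $\gg_k|\cP(D)|$ primes in $\cP(D)$;
\item[\rm b)] the proportion of $p\in\cP(D)$ for which some $t$ is good tends to $1$ as $X\to\infty$.
\end{itemize}
\end{lem}
\begin{proof}
With $\eta$ as in Lemma \ref{sieve}, put $r=\lceil 2k/\eta\rceil$, $A=10r$ and $w=T^\eta$. Then $w\ge X^{1/r}>D^{25}$ for large $X$, and the set $\cE$ of Lemma \ref{linnik} has at most $X^{1/(2r)}\le w^{1/2}$ elements.

A prime $\ell\ge w$ divides $g(t)$ for at most $k(T/\ell+1)\le 2kT/w$ values of $t\le T$. Start with the values of $t$ given by Lemma \ref{sieve}, and discard those for which $g(t)$ has a prime factor in $\cE$. At most $2kTw^{-1/2}$ values are lost, so the remaining set $\cT$ has $\gg_k T/(\log X)^k$ elements. For $t\in\cT$ the number $g(t)$ has at most $r$ prime factors. All of them are at least $w$, and none lies in $\cE$.

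For $t\in\cT$ and $p\in\cP(D)$ put
\[
I_t(p)=\prod_{\ell\mid g(t)}\left(1+\leg{-p}{\ell}\right)=\sum_{d\mid g(t)}\mu^2(d)\leg{-p}{d}.
\]
Then $0\le I_t(p)\le 2^r$, and $I_t(p)>0$ exactly when $t$ is good for $p$. Let $\mathbb E$ denote the average over $p\in\cP(D)$. By \eqref{unbiased},
\[
\mathbb E\, I_t=1+O(2^r/\log D).
\]
So each $t\in\cT$ is good for a proportion at least $2^{-r}-o(1)$ of the primes, which proves a).

For b), fix a positive integer $K$. For each $t\in\cT$ there are at most $2krT/w$ values of $t'$ with $\gcd(g(t),g(t'))>1$. When $X$ is large we can therefore pick $t_1,\dots,t_K\in\cT$, one at a time, so that the $g(t_i)$ are pairwise coprime. For $i\ne j$, the product $I_{t_i}(p)I_{t_j}(p)$ is the sum of $\leg{-p}{d}$ over the squarefree divisors $d$ of $g(t_i)g(t_j)\le X^2$, so \eqref{unbiased} gives
\[
\mathbb E\, I_{t_i}I_{t_j}=1+O(4^r/\log D).
\]
We also have $\mathbb E\, I_{t_i}^2\le 2^r\,\mathbb E\, I_{t_i}$. Put $W=I_{t_1}+\dots+I_{t_K}$. By the Cauchy--Schwarz inequality, the proportion of $p$ with $W(p)>0$ is at least
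\[
\frac{(\mathbb E\, W)^2}{\mathbb E\, W^2}\ge\frac{K^2}{K(K-1)+2^rK}-o(1).
\]
Since $K$ is arbitrary, b) follows.
\end{proof}

\section{Perfect powers}

In this section and the next two we assume the following result, which is proved in Section \ref{proofcover}.

\begin{restated}{Theorem}{cover}
Let $D$ be large, let $Y=D^{25}$, and let $\cL$ be any set of at least $Y/(\log Y)^2$ primes in $(2D,Y]$. Then some product of $\lceil 40\log D\rceil$ elements of $\cL$, with repetitions allowed, covers all but $O((\log D)^5)$ of the primes in $\cP(D)$.
\end{restated}

It reduces our problem to finding enough small primes modulo which $n$ is a value of the polynomial.

\begin{lem}\label{criterion}
Let $f\in\Z[z]$ have degree $k\ge2$, and suppose that there is no prime modulo which $f$ is a constant function. Let $A=A(k)$ be as in Lemma \ref{split}, and put $D=(\log n)^A$ and $Y=D^{25}$. Suppose that $n$ is large and that $f(z)-n$ has a simple root modulo at least $2Y/(\log Y)^2$ primes $\ell\le Y$. Then
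\[
n=x^2+p^3y^2+f(z)
\]
has a solution in positive integers for a proportion $1-o(1)$ of the primes $p\in\cP(D)$, and at least $n^{1/k}\exp(-C(\log\log n)^2)$ values of $z$ occur, where $C$ depends only on $f$.
\end{lem}
\begin{proof}
Let $\cL$ consist of those primes in the hypothesis that exceed $2D$. Then $|\cL|\ge Y/(\log Y)^2$. Let $Q$ be the product given by Theorem \ref{cover}, so that
\[
\log Q\le\lceil 40\log D\rceil\log Y\ll(\log\log n)^2.
\]
The polynomial $n-f(z)$ has no fixed prime divisor. By Lemma \ref{hensel} there is a $z_0\in[0,Q^2)$ such that
\[
g(t)=\frac{n-f(z_0+Q^2t)}{Q^2}
\]
has integer coefficients and no fixed prime divisor.

Choose $c>0$, depending only on $f$, so that $|f(z)|\le n/2$ for $0\le z\le cn^{1/k}$ when $n$ is large. Put $T=\lfloor cn^{1/k}/Q^2\rfloor-1$. Then $n^{1/(2k)}\le T\le n$, and for $1\le t\le T$ we have
\[
1<\frac{n}{2Q^2}\le g(t)\le\frac{3n}{2Q^2}\le n.
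\]
Thus Lemma \ref{split} applies with $X=n$.

Suppose that $t$ is good for $p$ and that $Q$ covers $p$. The prime factors of $Q$ are at most $Y$ and those of $g(t)$ exceed $Y$, so $g(t)$ is a $p$-split integer coprime to $Q$. Hence
\[
n-f(z_0+Q^2t)=Q^2g(t)=x^2+p^3y^2
\]
with $x,y>0$. Only $O((\log D)^5)=o(|\cP(D)|)$ primes are not covered by $Q$. The first assertion now follows from part b) of Lemma \ref{split}. By part a), there are $\gg T/(\log n)^k$ values of $t$ that are good for at least one covered prime, and this gives the second.
\end{proof}

For even exponents, the small primes come from a standard consequence of a zero-free half-plane. We include the version for number fields, which is used in the next section.

\begin{lem}\label{primes}
Let $Y\ge2$. If $\chi$ is a Dirichlet character modulo $q$ and $L(s,\chi)$ has no zeros with $\operatorname{Re}s>31/32$, then
\[
\sum_{\ell\le Y}\chi(\ell)\left(1-\frac\ell Y\right)\log\ell=\delta_\chi\frac Y2+O\big(Y^{63/64}\log 2q\big),
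\]
where $\delta_\chi$ is $1$ if $\chi$ is principal and $0$ otherwise. If $E$ is a number field of degree at most $k$ and discriminant $d_E$, and $\zeta_E(s)$ has no zeros with $\operatorname{Re}s>31/32$, then
\[
\sum_{N\fl\le Y}\left(1-\frac{N\fl}Y\right)\log N\fl=\frac Y2+O_k\big(Y^{63/64}\log 2|d_E|\big),
\]
where $\fl$ runs over the prime ideals of $E$ of degree one.
\end{lem}
\begin{proof}
Let $L(s)$ be the function in question, and put $q=|d_E|$ in the second case. By the partial fraction expansion of $L'/L$ and the usual bound for the number of zeros in a strip of height one \cite[Proposition 5.7]{IK}, we have
\[
\frac{L'}{L}(\sigma+iu)\ll\log\big(q(|u|+3)\big)
\]
for $63/64\le\sigma\le2$ and $|\sigma+iu-1|\ge1/64$. The Euler factors missing from an imprimitive character contribute only $O(\log 2q)$ to this. Now move the line of integration in
\[
\frac1{2\pi i}\int_{(2)}-\frac{L'}{L}(s)\,\frac{Y^s}{s(s+1)}\,ds
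\]
to $\operatorname{Re}s=63/64$. A pole at $s=1$, if there is one, gives the main term. The integral equals the stated sum plus the contribution of higher prime powers and of prime ideals of higher degree, and this contribution is $O_k(Y^{1/2}\log Y)$.
\end{proof}

\begin{thm}\label{powers}
For every $k\ge 2$ there are constants $A$ and $C$ with the following property. As $n\to\infty$, the equation
\[
n=x^2+p^3y^2+z^k
\]
has a solution in positive integers $x,y,z$ for a proportion $1-o(1)$ of the primes $p\in\cP((\log n)^A)$. For large $n$, at least $n^{1/k}\exp(-C(\log\log n)^2)$ different values of $z$ occur in these solutions.
\end{thm}
\begin{proof}
Let $A,D,Y$ be as in Lemma \ref{criterion}, so that $Y\ge(\log n)^{250}$. The polynomial $z^k$ takes the values $0$ and $1$. It is therefore enough to show that $z^k-n$ has a simple root modulo $\gg_k Y/\log Y$ primes $\ell\le Y$. We look among the primes $\ell\equiv-1\pmod{4k}$ that do not divide $n$. Modulo such a prime every root is simple, and $\gcd(\ell-1,k)=\gcd(2,k)$.

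If $k$ is odd, every residue modulo $\ell$ is a $k$th power. Since $n$ has $O(\log n)$ prime factors, the claim follows from the prime number theorem for the fixed modulus $4k$.

If $k$ is even, the $k$th powers modulo $\ell$ are the squares. So we need $\xi(\ell)=1$, where $\xi=\leg{4n}{\cdot}$ is an even Dirichlet character modulo $4n$. By the main theorem of \cite{OpenAI}, no Dirichlet $L$-function has a zero with $\operatorname{Re}s>7/8$. Lemma \ref{primes} therefore gives
\[
\sum_{\substack{\ell\le Y\\ \ell\equiv-1\ (\mathrm{mod}\ 4k)}}(1+\xi(\ell))\left(1-\frac\ell Y\right)\log\ell=\frac{Y}{2\varphi(4k)}\sum_{\chi\bmod 4k}\chi(-1)(\delta_\chi+\delta_{\chi\xi})+O_k\big(Y^{63/64}\log n\big).
\]
If $\chi\xi$ is principal then $\chi(-1)=\xi(-1)=1$, so the sum over $\chi$ is at least $1$. The error term is $o(Y)$. On the left, the primes dividing $n$ contribute at most $\log n$, and each prime with $\xi(\ell)=1$ contributes at most $2\log Y$. This proves the claim.
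\end{proof}

\begin{cor}\label{full}
For every $r$, each integer exceeding an effectively computable constant depending only on $r$ is the sum of a positive square, a powerful number and an $r$-full number.
\end{cor}
\begin{proof}
Apply Theorem \ref{powers} with an odd $k\ge\max(r,3)$. The constants are effective, since the only progressions in which we have counted primes have the fixed moduli $4$ and $4k$, and the proof of Theorem \ref{cover} uses no information about zeros of $L$-functions.
\end{proof}

\begin{rem}
Since $p^3y^2=(py\sqrt p)^2$, Theorem \ref{powers} shows that every large integer $n$ is a sum of two squares and a positive $k$th power in $\Z[\sqrt p]$, for almost all $p\in\cP((\log n)^A)$. This includes the integers shown in \cite{JK,DE} to have no such representation in $\Z$.
\end{rem}

\section{General polynomials}

\begin{thm}\label{general}
Let $f\in\Z[z]$ have degree $k\ge 2$, and suppose that there is no prime modulo which $f$ is a constant function. Then the conclusions of Theorem \ref{powers} hold for the equation $n=x^2+p^3y^2+f(z)$.
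\end{thm}
\begin{proof}
Again we check the hypothesis of Lemma \ref{criterion}. Let $a$ be the leading coefficient of $f$, and let $\Delta$ be the discriminant of $f(z)-n$. A large $n$ is not a critical value of $f$, so $0<|\Delta|\le n^{O(1)}$. Let $\theta$ be a root of $f(z)-n$ and put $E=\Q(\theta)$. This field has degree at most $k$ and is generated by the algebraic integer $a\theta$, all of whose conjugates are $O(n)$. Hence $\log|d_E|\ll\log n$.

By \cite{CT} (see also \cite{Liu}), the Dedekind zeta function of any number field has no zeros with $\operatorname{Re}s>31/32$. Since $Y\ge(\log n)^{250}$, Lemma \ref{primes} shows that $E$ has $\gg Y/\log Y$ prime ideals $\fl$ of degree one and norm at most $Y$. At most $k$ of these lie above any one rational prime, and only $O(\log n)$ rational primes divide $a\Delta$. If $\ell=N\fl$ does not divide $a\Delta$, then the reduction of $\theta$ modulo $\fl$ is a simple root of $f(z)-n$ modulo $\ell$. So there are $\gg Y/\log Y$ primes of the required kind.
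\end{proof}

\section{Simultaneous values of several polynomials}

\begin{thm}\label{schinzel}
Let $f_1,\dots,f_s\in\Z[z]$ be distinct nonconstant irreducible polynomials with positive leading coefficients, whose product has no fixed prime divisor. There is a constant $C$ such that, for large $Z$, at least $Z\exp(-C(\log\log Z)^2)$ positive integers $z\le Z$ have the following property: for some prime $p\le(\log Z)^C$, every $f_i(z)$ is of the form $x^2+p^3y^2$ with $x,y>0$.
\end{thm}
\begin{proof}
Let $F=f_1\cdots f_s$ have degree $k$. Put $X=Z^{3k/2}$, $D=(\log X)^{A(k)}$ and $Y=D^{25}$. By the prime ideal theorem in the fixed field generated by a root of $f_i$, the polynomial $f_i$ has a root modulo $\gg Y/\log Y$ primes $\ell\in(2D,Y]$. Since $F$ has no repeated factor and $D$ is large, each such root is a simple root of $F$.

We apply Theorem \ref{cover} for $i=1,\dots,s$ in turn, each time leaving out the $O(\log D)$ primes already used. This gives pairwise coprime integers $Q_1,\dots,Q_s$ such that $f_i$ has a root modulo each prime factor of $Q_i$, and such that all but $O((\log D)^5)$ primes in $\cP(D)$ are covered by every $Q_i$. Put $M=(Q_1\cdots Q_s)^2$, so that $\log M\ll(\log\log Z)^2$.

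Now use Lemma \ref{hensel}, taking $z_\ell$ to be a root of $f_i$ when $\ell\mid Q_i$, and choose $z_0\in[Z/2,Z/2+M)$. Put $g(t)=F(z_0+Mt)/M$ and $T=\lfloor Z/(2M)\rfloor-1$. Let $1\le t\le T$ and $z=z_0+Mt$, so that $Z/2\le z\le Z$. The roots $z_\ell$ are simple, so $f_j(z)$ is prime to $Q_i$ for $j\ne i$. It follows that
\[
m_i=f_i(z)/Q_i^2
\]
is an integer, and $g(t)=m_1\cdots m_s$. For large $Z$ we have $m_i>1$, $g(t)\le X$ and $X^{1/(2k)}=Z^{3/4}\le T\le X$.

By part a) of Lemma \ref{split}, there are $\gg T/(\log Z)^k$ values of $t$ that are good for some prime $p\in\cP(D)$ covered by every $Q_i$. For such $t$ and $p$, each $m_i$ is $p$-split and prime to $Q_i$. Hence $f_i(z)=Q_i^2m_i$ has the required form.
\end{proof}

\section{Proof of Theorem \ref{cover}}\label{proofcover}

We first restate the covering property in terms of ideals. Let $p\equiv3\pmod4$, let $K=\Q(\sqrt{-p})$, and let $\chi_p=\leg{\cdot}{p}$ be the quadratic character attached to $K$. The form $x^2+p^3y^2$ is the norm form of the order
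\[
\Z[p\sqrt{-p}\,]=\Z+2p\,\cO_K .
\]

\begin{defn}
Let $G_p$ be the group of fractional ideals of $K$ prime to $2p$, modulo the subgroup generated by the principal ideals $\alpha\cO_K$ with $\alpha\in\Z+2p\,\cO_K$ prime to $2p$. For a character $\psi$ of $G_p$, put
\[
\lambda_\psi(m)=\sum_{N\fa=m}\psi(\fa)
\]
when $\gcd(m,2p)=1$, the sum being over integral ideals, and put $\lambda_\psi(m)=0$ otherwise.
\end{defn}

The group $G_p$ is isomorphic to the class group of primitive positive binary forms of discriminant $-4p^3$ \cite[Theorem 7.7 and Proposition 7.22]{Cox}. Counting reduced forms gives $|G_p|\le 2p^3$. Since $p^3\equiv3\pmod4$ and only one odd prime divides the discriminant, $|G_p|$ is odd \cite[Proposition 3.11]{Cox}.

An integral ideal in the trivial class has a generator congruent to a rational integer modulo $2p$, that is, a generator in $\Z[p\sqrt{-p}\,]$. Rational integers prime to $2p$ generate ideals in the trivial class, so conjugate ideals lie in inverse classes. Thus $\lambda_\psi$ is real. It is also multiplicative, and $|\lambda_\psi(m)|$ is at most the number $\tau(m)$ of divisors of $m$.

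\begin{lem}\label{ideals}
Let $Q$ be prime to $2p$. If every class of $G_p$ contains an integral ideal of norm $Q^2$, then $Q$ covers $p$.
\end{lem}
\begin{proof}
Let $m=\prod\ell^{v_\ell}$ be $p$-split and prime to $Q$. Each $\ell\mid m$ splits in $K$. Choose one prime $\fl$ above each, and put $\fa=\prod\fl^{v_\ell}$. Let $\fb$ be an integral ideal of norm $Q^2$ in the class inverse to that of $\fa$. Then $\fa\fb$ has a generator $x+yp\sqrt{-p}$ with $x,y\in\Z$, and taking norms gives $Q^2m=x^2+p^3y^2$.

If $x$ or $y$ were zero, $\fa\fb$ would equal its conjugate. This is impossible, because $m>1$ and each chosen prime $\fl$ divides $\fa\fb$ while $\bar\fl$ does not. So $|x|$ and $|y|$ are positive.
\end{proof}

Next we show that an arbitrary dense set of primes is spread out in most of the groups $G_p$. The only input from the theory of $L$-functions is a weak form of the convexity bound \cite{Rademacher}. If $\Psi$ is a nonprincipal ray class character modulo $\mathfrak m$ of a number field $F$ of degree at most $4$, then $L(s,\Psi)$ is entire and
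\begin{equation}\label{convex}
L(s,\Psi)\ll(|d_F|\,N\mathfrak m)^{1/2}(1+|\operatorname{Im}s|)^2\qquad(\operatorname{Re}s\ge3/4).
\end{equation}

\begin{lem}\label{orthogonal}
Let $Y=D^{25}$, and let $p,p'$ be distinct primes in $\cP(D)$. Let $(a,a')$ be either $(\chi_p,\chi_{p'})$ or $(\lambda_\psi,\lambda_{\psi'})$, where $\psi$ and $\psi'$ are nontrivial characters of $G_p$ and $G_{p'}$. Then
\[
\sum_{m\ge1}\mu^2(m)a(m)a'(m)e^{-m/Y}\ll YD^{-1/4}.
\]
\end{lem}
\begin{proof}
We begin with the second case. Let $K=\Q(\sqrt{-p})$, $K'=\Q(\sqrt{-p'})$ and $F=KK'$, so that $d_F=(pp')^2$. The function
\[
\Psi=(\psi\circ N_{F/K})\cdot(\psi'\circ N_{F/K'})
\]
is a ray class character of $F$ modulo $\mathfrak m=2pp'\cO_F$, and $|d_F|\,N\mathfrak m\ll D^{12}$.

If $\fa$ is an ideal of $K$ prime to $2pp'$, then the norms of $\fa\cO_F$ to $K$ and to $K'$ are $\fa^2$ and $(N\fa)\cO_{K'}$. Hence $\Psi(\fa\cO_F)=\psi(\fa)^2$. Every class of $G_p$ contains such an ideal, and $\psi^2\ne1$ because $|G_p|$ is odd. So $\Psi$ is not principal.

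Let $\ell\nmid2pp'$. If $\ell$ splits in both $K$ and $K'$, then the four primes of $F$ above $\ell$ have degree one, and taking norms matches them with the four pairs consisting of a prime of $K$ and a prime of $K'$ above $\ell$. Otherwise $F$ has no prime of norm $\ell$, and $a(\ell)a'(\ell)=0$. In both cases
\[
\sum_{N\mathfrak L=\ell}\Psi(\mathfrak L)=a(\ell)a'(\ell).
\]
Comparing Euler products, we find that
\[
\sum_{m\ge1}\frac{\mu^2(m)a(m)a'(m)}{m^s}=L(s,\Psi)H(s),\qquad H(s)=\prod_{\ell}\big(1+O(\ell^{-2\operatorname{Re}s})\big),
\]
where $H$ is holomorphic for $\operatorname{Re}s>1/2$ and is $O(1)$ for $\operatorname{Re}s\ge3/4$. In the first case the same factorization holds with $F=\Q$ and with $\Psi=\chi_p\chi_{p'}$, a nonprincipal character modulo $pp'$.

By Mellin inversion and \eqref{convex}, the sum in the lemma is
\[
\frac1{2\pi i}\int_{(3/4)}L(s,\Psi)H(s)\Gamma(s)Y^s\,ds\ll D^6Y^{3/4}=YD^{-1/4}.\qedhere
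\]
\end{proof}

\begin{lem}\label{bessel}
Let $D$ be large, let $Y=D^{25}$, and let $\cL$ be a set of at least $Y/(\log Y)^2$ primes up to $Y$. For all but $O((\log D)^5)$ primes $p\in\cP(D)$ we have
\begin{equation}\label{spread}
\Big|\sum_{\ell\in\cL}\chi_p(\ell)\Big|\le\frac{|\cL|}4\qquad\text{and}\qquad\Big|\sum_{\ell\in\cL}\lambda_\psi(\ell)\Big|\le\frac{|\cL|}4
\end{equation}
for every nontrivial character $\psi$ of $G_p$.
\end{lem}
\begin{proof}
Let $\cB$ be the set of $p$ for which the second inequality fails for some $\psi\neq1$. For each $p\in\cB$ choose one such $\psi$, put $a_p=\lambda_\psi$, and let $\epsilon_p$ be the sign of $\sum_{\ell\in\cL}a_p(\ell)$. By the Cauchy--Schwarz inequality and positivity,
\[
\left(\frac{|\cB||\cL|}{4}\right)^2\le|\cL|\sum_{\ell\in\cL}\Big(\sum_{p\in\cB}\epsilon_pa_p(\ell)\Big)^2\le e\,|\cL|\sum_{m\ge1}\mu^2(m)\Big(\sum_{p\in\cB}\epsilon_pa_p(m)\Big)^2e^{-m/Y}.
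\]
Expand the square. Each diagonal term is at most $\sum_m\tau(m)^2e^{-m/Y}\ll Y(\log Y)^3$, and Lemma \ref{orthogonal} bounds the other terms. Hence
\[
\frac{|\cB|^2\,Y}{(\log Y)^2}\ll|\cB|\,Y(\log Y)^3+|\cB|^2\,YD^{-1/4}.
\]
For large $D$ the last term can be absorbed on the left, and we get $|\cB|\ll(\log D)^5$. The same argument with $a_p=\chi_p$ bounds the number of $p$ for which the first inequality fails.
\end{proof}

\begin{thm}\label{cover}
Let $D$ be large, let $Y=D^{25}$, and let $\cL$ be any set of at least $Y/(\log Y)^2$ primes in $(2D,Y]$. Then some product of $\lceil 40\log D\rceil$ elements of $\cL$, with repetitions allowed, covers all but $O((\log D)^5)$ of the primes in $\cP(D)$.
\end{thm}
\begin{proof}
Let $\cP'$ be the set of $p\in\cP(D)$ satisfying \eqref{spread}. By Lemma \ref{bessel}, it suffices to find a product that covers every $p\in\cP'$. Note that the elements of $\cL$ are prime to $2p$.

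Given $p\in\cP'$ and $\ell\in\cL$, define a random ideal $\fb_\ell$ of norm $\ell^2$ in $K=\Q(\sqrt{-p})$ as follows. If $\ell$ is inert, take $\fb_\ell=\ell\cO_K$. If $\ell\cO_K=\fl\bar\fl$, take $\fb_\ell$ to be $\fl^2$, $\fl\bar\fl$ or $\bar\fl^2$, with probabilities $\frac14$, $\frac12$ and $\frac14$. For a character $\psi$ of $G_p$, the expected value $c_\psi(\ell)$ of $\psi(\fb_\ell)$ is $1$ in the inert case and $(\operatorname{Re}\psi(\fl))^2$ in the split case. In both cases
\[
0\le c_\psi(\ell)=\frac{3-\chi_p(\ell)+\lambda_{\psi^2}(\ell)}{4}.
\]
If $\psi\ne1$ then $\psi^2\ne1$, so \eqref{spread} gives
\[
\frac1{|\cL|}\sum_{\ell\in\cL}c_\psi(\ell)\le\frac78.
\]

Put $J=\lceil40\log D\rceil$, so that $(7/8)^J\le D^{-5}$. The number of pairs $(p,\psi)$ is at most $D\cdot2(2D)^3=16D^4$. Therefore the average of
\[
\sum_{p\in\cP'}\ \sum_{\psi\ne1}\ \prod_{i=1}^Jc_\psi(\ell_i)
\]
over all $(\ell_1,\dots,\ell_J)\in\cL^J$ is at most $16/D<1$. Fix a tuple for which this sum is less than $1$, and put $Q=\ell_1\cdots\ell_J$. All the terms are nonnegative, so the inner sum over $\psi$ is less than $1$ for each $p\in\cP'$ separately.

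Now let $p\in\cP'$, and let $\fb$ be the product of $J$ independent random ideals distributed as $\fb_{\ell_1},\dots,\fb_{\ell_J}$. Then $N\fb=Q^2$. By orthogonality of characters, the probability that $\fb$ lies in a given class $\gamma\in G_p$ is
\[
\frac1{|G_p|}\sum_\psi\overline{\psi(\gamma)}\prod_{i=1}^Jc_\psi(\ell_i)\ge\frac1{|G_p|}\Bigg(1-\sum_{\psi\ne1}\prod_{i=1}^Jc_\psi(\ell_i)\Bigg)>0.
\]
Thus every class contains an integral ideal of norm $Q^2$, and $Q$ covers $p$ by Lemma \ref{ideals}.
\end{proof}

\end{document}
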